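# Small-scale mass asymptotics for Neumann and Dirichlet eigenfunctions: rational polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a rational polygon, not necessarily convex, and let $\{\phi_j\}$ be any orthonormal basis of Neumann or Dirichlet eigenfunctions, with eigenvalues $\lambda_j^2$. We prove *equidistribution at polynomial scales*: along a subsequence of density one, for every $\delta<1/3$,
$$\|\phi_j\|^2_{L^2(B(p,\lambda_j^{-\delta})\cap\Omega)}\sim \frac{|B(p,\lambda_j^{-\delta})\cap\Omega|}{|\Omega|}$$
uniformly in $p\in\overline\Omega$, including edges and corners. The proof combines a stationary transport identity with a small-scale ergodic theorem for the directional flows.

## 1. Introduction

This paper determines the $L^2$ mass of almost all eigenfunctions of a rational polygon in balls whose radius is a negative power of the frequency. By a *polygon* we mean a bounded connected open set $\Omega\subset\mathbb R^2$ whose boundary is a finite union of disjoint simple closed polygonal curves. Let $G\subset O(2)$ be generated by the linear parts of the reflections in the sides. We call $\Omega$ *rational* if $G$ is finite. For simply connected $\Omega$, this means that all angles lie in $\pi\mathbb Q$. Apart from rectangles and three triangles, these billiards are not integrable.

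Christianson and Toth [CT] proved that normalized Neumann eigenfunctions of a piecewise smooth convex planar domain, with eigenvalue $h^{-2}$, satisfy
$$\|\phi\|^2_{L^2(B(p,h^\delta)\cap\Omega)}=O(h^\delta),\qquad 0\le\delta<1, \tag{1.1}$$
at every point $p$, corners included. The right side is the radius of the ball, whereas an equidistributed function has mass comparable to its area. They point out that small-scale quantum ergodicity would give the area, and that rigorous results of this kind at polynomial scales were lacking.

On fixed sets, almost all eigenfunctions of an ergodic billiard equidistribute [ZZ]. Rational billiards are not ergodic, but Marklof and Rudnick [MR] deduced the same conclusion in position space from the theorem of Kerckhoff, Masur and Smillie [KMS]. On negatively curved manifolds, Han [Han] and Hezari–Rivière [HR1] reached logarithmic scales. Polynomial scales have been reached with extra structure: on flat tori [HR2, LR], for Hecke eigenfunctions [LS], and for random waves [HT]. We know of no earlier result at a polynomial scale for arbitrary eigenbases of a non-integrable billiard.

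For $\|\phi\|_{L^2(\Omega)}=1$ and $r>0$, define
$$\operatorname{Disc}(\phi,r)=\sup_{p\in\overline\Omega}\ \sup_{\rho\ge r}\left|\frac{|\Omega|}{|B(p,\rho)\cap\Omega|}\int_{B(p,\rho)\cap\Omega}|\phi|^2-1\right| .$$
Write $N(\Lambda)=\#\{j:\lambda_j\le\Lambda\}$.

**Theorem 1.** *Let $\Omega$ be a rational polygon, and let $\{\phi_j\}$ be an orthonormal basis of $L^2(\Omega)$ with $-\Delta\phi_j=\lambda_j^2\phi_j$ and either Neumann or Dirichlet boundary conditions. Let $r:[0,\infty)\to(0,\infty)$ be continuous, with*
$$\frac{r(\lambda)}{\lambda^{-1/3}\log\lambda}\to\infty\qquad(\lambda\to\infty). \tag{1.2}$$
*Then, uniformly in the choice of basis,*
$$\lim_{\Lambda\to\infty}\frac1{N(\Lambda)}\sum_{\lambda_j\le\Lambda}\operatorname{Disc}(\phi_j,r(\lambda_j))=0. \tag{1.3}$$
*In particular, $\operatorname{Disc}(\phi_j,r(\lambda_j))\to0$ along a subsequence of density one.*

**Remark 1.** One subsequence serves all centres and all radii. The exponent $1/3$ does not depend on the polygon, and no Diophantine condition is imposed on the sides. The proof gives more: the part of the eigenfunction moving in each direction equidistributes separately; see (2.8).

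**Remark 2.** The scale $h^{1/2}$ discussed in [CT] is not reached. There, Theorem 1 gives only the upper bound $O(h^{2/3-\epsilon})$, along the subsequence and uniformly in $p$. We do not know whether $1/3$ is optimal for non-integrable polygons.

The theorem also yields ergodic examples, although only along a subsequence of upper density one. Parametrize triangles with a unit base by their two base angles.

**Corollary 2.** *Fix $r$ as in Theorem 1. For a residual set of triangles, every Neumann or Dirichlet eigenbasis satisfies (1.3) with $\liminf$ in place of $\lim$.*

A residual set of triangles is ergodic by [KMS], and the recent preprint [OA] proves ergodicity for every irrational triangle.

**Corollary 3.** *In a rational polygon, along a subsequence of density one,*
$$\|\phi_j\|_{L^6(\Omega)}\le C\lambda_j^{1/9}(\log\lambda_j)^{1/3}.$$

The general bound is $\lambda^{1/6}$ [BFM]. By interpolation, Corollary 3 gives a power saving for every $2<p\le 6$.

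## 2. Equidistribution in shrinking balls

We first describe the argument. Resolve an eigenfunction of frequency about $h^{-1}$ in phase space, using windows of width $w$. The eigenvalue equation shows that the resulting density is transported by the billiard flow, with an error $h/w^2$ per unit time. Cutting out the corners costs, on average over the spectrum, a further error $w$. Both errors equal $h^{1/3}$ when $w=h^{1/3}$, so the density is almost invariant for times $o(h^{-1/3})$.

A trajectory needs time of order $1/r$ to equidistribute at scale $r$. We show that a large multiple of $1/r$ suffices in most directions.

It remains to control all balls at once, since there are too many for a union bound. In each direction we cut the unfolded polygon into a *bounded* number of long thin rectangles. The fluxes through these rectangles determine the mass in every ball.

### 2.1. Notation and preliminaries

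Constants $C$ depend only on $\Omega$. Rescale so that $|G|\,|\Omega|=1$. The usual unfolding [MT] glues the copies $q\Omega$, $q\in G$, into a connected translation surface $X$ of area one. The folding map $\pi:X\to\overline\Omega$ is 1-Lipschitz. Let $\mathcal C$ be the set of points above the vertices, and put $d(x)=\operatorname{dist}(x,\mathcal C)$.

Set $u_j=|G|^{-1/2}\phi_j\circ\pi$, multiplied by $\det q$ on $q\Omega$ in the Dirichlet case. The $u_j$ are orthonormal in $L^2(X)$. By reflection they are smooth solutions of $(\Delta+\lambda_j^2)u_j=0$ on $X\setminus\mathcal C$.

For small $h>0$, write
$$\mathbb E\,F_j=h^2\sum_{1/2<h\lambda_j\le1}F_j .$$
The heat kernel of a bounded planar Lipschitz domain is at most $C/t$ for $t\le1$, under either boundary condition [Da]. Hence
$$\mathbb E\,|u_j(x)|^2\le C\quad(x\in X),\qquad \mathbb E\,1\le C. \tag{2.1}$$

A *saddle connection* is a straight segment with endpoints in $\mathcal C$ and no interior point in $\mathcal C$. Given $\theta\in S^1$, we call the direction $\theta$ *horizontal* and the perpendicular direction *vertical*. The corresponding unit speed flows $\Phi_t$ and $\Psi_y$ are defined almost everywhere and preserve area.

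Let $X_{\theta,t}$ be the surface obtained by dividing horizontal lengths by $t$ and multiplying vertical lengths by $t$. Let $\ell(\theta,t)$ be the length of its shortest saddle connection. We use three known facts.

* **(F1)** There are at most $CL^2$ saddle connections of length at most $L$ on $X$ (Masur [Ma1]). Consequently $\sum_{|\gamma|\le L}|\gamma|^{-1}\le CL$.
* **(F2)** If there is no horizontal saddle connection, every infinite horizontal ray is dense [MT]. We discard the countably many other directions.
* **(F3)** A closed curve on $X_{\theta,t}$ with nonzero total displacement has length at least $\ell(\theta,t)$. Indeed, it is homotopically nontrivial, and its free homotopy class has a shortest representative made of saddle connections.

For small $s>0$, let $J$ be the union of all vertical segments of length $s$ issuing from $\mathcal C$. The first return map of $\Phi_t$ to $J$ is an interval exchange. Its discontinuities come from the points of $\mathcal C$ and the free endpoints of $J$, so their number is bounded independently of $s$ and $\theta$.

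By (F2), the flow boxes over the intervals of continuity cover $X$, apart from $J$ and finitely many horizontal segments. They form a family $\mathcal R=\mathcal R(\theta,s)$ of at most $C$ disjoint open rectangles, with vertical sides in $J$. Let $a_R$ be the horizontal length of $R\in\mathcal R$ and $b_R\le s$ its vertical width. Put $a(\theta,s)=\max_R a_R$.

A horizontal line across $R$ does not meet $J$. Therefore:

* **(F4)** Every such line is the axis of a strip $(0,a_R)\times[-s,s]$ that maps into $X\setminus\mathcal C$ by a local isometry.

### 2.2. The directional flows at small scales

**Lemma 4.** *For $t\ge1$, $0<\epsilon\le1$, small $s$, and $A>0$,*
$$|\{\theta:\ell(\theta,t)<\epsilon\}|\le C\epsilon^2,\qquad |\{\theta:a(\theta,s)>A\}|\le \frac{C}{sA}. \tag{2.2}$$

*Proof.* A saddle connection $\gamma$ has vertical component at most $\beta$ for a set of $\theta$ of measure at most $C\beta/|\gamma|$. If $\ell(\theta,t)<\epsilon$, some $\gamma$ has length at most $2\epsilon t$ and vertical component at most $\epsilon/t$. Summing with (F1) proves the first estimate.

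For the second, we may assume $A>12/s$. We use the familiar fact that a long strip without vertices follows a periodic cylinder; compare [GKT, HHM]. If $a(\theta,s)>A$, then (F4) gives a strip $(0,A)\times[-s,s]$. Its subset $(0,3/s)\times(-s/4,s/4)$ has area greater than one, so two of its points $z$ and $z+v$ have the same image in $X$.

The segment between them maps to a closed geodesic. This geodesic lies in a maximal cylinder of circumference $L\le|v|\le 4/s$ and height at most $1/L$.

We claim that the horizontal ray from $z$ stays in this cylinder for time $A-6/s$. Otherwise, follow the boundary of the cylinder from the exit point, in a direction $\pm v$ with nonnegative horizontal component. We meet $\mathcal C$ within distance $L$, having moved less than $3/s$ horizontally and $s/2$ vertically. This happens inside the strip, which is impossible.

Thus the angle $\alpha$ between $\theta$ and $v$ satisfies $(A/2)|\sin\alpha|\le 1/L$. The boundary of the cylinder contains a saddle connection $\gamma$ parallel to $v$ with $|\gamma|\le L$. Its vertical component is at most $2/A$, and its length is at most $4/s$. Summing with (F1) completes the proof. ∎

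**Lemma 5.** *Let $Y=X_{\theta,t}$, and let $0<\rho\le\min(1,\ell(\theta,t)/4)$. Suppose $U:Y\to[0,1]$ changes by at most $\omega$ in $L^1$ under the horizontal and vertical flows of $Y$, for all times in $[-1,1]$. Then*
$$\Big\|U-\int U\Big\|_{L^1}\le C\rho^2+C\rho^{-4}\omega .$$

*Proof.* Let $Y_\rho$ consist of the points at distance at least $\rho$ from $\mathcal C$ in the metric of $Y$. Its complement is a union of disjoint cone discs, of total area at most $C\rho^2$. So $Y_\rho$ is connected. By (F3), every open disc of radius $\rho$ centred in $Y_\rho$ is an embedded Euclidean disc.

Choose a maximal $\rho/8$-separated set $\{x_i\}\subset Y_\rho$. It has at most $C\rho^{-2}$ points, and the discs $B_i=B(x_i,\rho/8)$ cover $Y_\rho$.

If $B_i$ meets $B_k$, any point of $B_i$ is joined to any point of $B_k$ by one horizontal and one vertical segment inside $B(x_i,\rho)$. Integrating over the two lengths gives
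$$\int_{B_i}\int_{B_k}|U(x)-U(x')|\,dx'\,dx\le C\rho^2\omega .$$
So the mean oscillation on each disc, and the difference of the means on two intersecting discs, are at most $C\rho^{-2}\omega$. Any two discs are joined by a chain of at most $C\rho^{-2}$ discs. Hence $U$ is within $C\rho^{-4}\omega$ of a constant in $L^1(Y_\rho)$, and the lemma follows. ∎

The next lemma is a finite-time, scale-invariant form of the ergodicity criteria of Boshernitzan [Bo] and Masur [Ma2]. For quantitative results with fixed test functions, see [Vo, AF].

**Lemma 6.** *For every $\eta>0$ there is $K$ with the following property. For all small $s$ and all $\theta$ outside a set of measure at most $\eta$, we have $a(\theta,s)\le K/s$, and each $R\in\mathcal R(\theta,s)$ admits a time $T\le K/s$ such that*
$$\Big\|\frac1T\int_0^T\mathbf 1_R\circ\Phi_t\,dt-|R|\Big\|_{L^1(X)}\le\eta . \tag{2.3}$$

*Proof.* Let $\ell,\kappa\in(0,1/2)$ and $n\in\mathbb N$ be parameters. Put $t_k=\kappa^{-2k}/s$ and $\tau_k=t_k/\kappa=\kappa t_{k+1}$. By Lemma 4 and Markov's inequality, outside a set of directions of measure $C(\kappa^2+\ell^2)$:

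* $a(\theta,s)\le t_1$;
* $\ell(\theta,\tau_k)\ge\ell$ for at least half of the indices $k\in\{1,\dots,n\}$.

Fix such a direction and a rectangle $R$. Let $U_k=t_k^{-1}\int_0^{t_k}\mathbf 1_R\circ\Phi_t\,dt$. In the spectral representation of the unitary group $U\mapsto U\circ\Phi_t$, this average is multiplication by $m(t_k\xi)$, where $m(x)=(e^{ix}-1)/(ix)$. We have
$$|m(t_{k+1}\xi)-m(t_k\xi)|\le C\min\big(1,\ t_{k+1}|\xi|,\ (t_k|\xi|)^{-1}\big).$$
The sum over $k$ of the squares of these numbers is bounded uniformly in $\xi$ and $\kappa$. Thus $\sum_k\|U_{k+1}-U_k\|_{L^2}^2\le C$. We can therefore choose $k\le n$ such that
$$\ell(\theta,\tau_k)\ge\ell,\qquad \|U_{k+1}-U_k\|_{L^1}\le Cn^{-1/2}.$$

For $|t|\le\tau_k$ we have $\|U_{k+1}\circ\Phi_t-U_{k+1}\|_{L^1}\le2\kappa$. Hence
$$\|U_k\circ\Phi_t-U_k\|_{L^1}\le 2\kappa+Cn^{-1/2}.$$

Next let $|y|\le1/\tau_k$. The identity $\Phi_t\Psi_yx=\Psi_y\Phi_tx$ holds for all $0\le t\le t_k$, unless the orbit of $x$ meets, during this time, a vertical segment of length $|y|$ issuing from $\mathcal C$. The exceptional $x$ have total area at most $Ct_k|y|\le C\kappa$. Also
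$$\|\mathbf 1_R\circ\Psi_y-\mathbf 1_R\|_{L^1}\le2a_R|y|\le2\kappa.$$
It follows that $\|U_k\circ\Psi_y-U_k\|_{L^1}\le C\kappa$.

Lemma 5 on $X_{\theta,\tau_k}$ now gives, for $\rho\le\ell/4$,
$$\|U_k-|R|\|_{L^1}\le C\rho^2+C\rho^{-4}(\kappa+n^{-1/2}).$$
Choose $\ell$, then $\rho$, then $\kappa$ and $n$, in terms of $\eta$. The lemma holds with $T=t_k$ and $K=\kappa^{-2n}$. ∎

### 2.3. A stationary transport identity

From now on $w=h^{1/3}$, and $j$ satisfies $1/2<h\lambda_j\le1$. For $\psi\in C_c^\infty(B(0,1))$ and $d(x)>w$, set
$$V_j^\psi(x,\xi)=w^{-1}\int u_j(x+z)\,\psi(z/w)\,e^{-i\xi\cdot z}\,dz .$$
Here $B(x,w)$ is an embedded Euclidean disc, because $h$ is small. Bessel's inequality gives
$$\sum_j|V_j^\psi(x,\xi)|^2\le\|\psi\|_{L^2}^2. \tag{2.4}$$

Fix a real radial $\psi$ with $\|\psi\|_{L^2}=1$. Choose a smooth $\chi:X\to[0,1]$ with $\chi=0$ where $d\le2w$, $\chi=1$ where $d\ge3w$, and $|\nabla\chi|\le C/w$. Define
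$$f_j(x,\theta)=\frac{\chi(x)}{(2\pi)^2}\int_{1/(4h)}^{2/h}|V_j^\psi(x,\tau\theta)|^2\,\tau\,d\tau,\qquad g_j=\theta\cdot\nabla_xf_j,$$
$$e_j(x)=w^{-2}\int|u_j(x+z)|^2\,\psi(z/w)^2\,dz .$$
The function $f_j$ is a Husimi density, as in [LP], with a compactly supported window.

**Lemma 7.** *Uniformly in $x$ and $\theta$,*
$$0\le f_j\le Ch^{-2},\qquad \mathbb E f_j\le C,\qquad \mathbb E|g_j|\le Cw+Cw^{-1}\mathbf 1_{\{d\le3w\}}, \tag{2.5}$$
$$\int_{S^1}f_j(x,\theta)\,d\theta=\chi(x)e_j(x)+O(h^\infty). \tag{2.6}$$
*In particular, $\mathbb E\|g_j(\cdot,\theta)\|_{L^1(X)}\le Cw$ for every $\theta$.*

*Proof.* The first two bounds in (2.5) follow from (2.4). Testing the equation for $u_j$ against the window gives
$$(|\xi|^2-\lambda_j^2)V_j^\psi=w^{-2}V_j^{\Delta\psi}-2iw^{-1}V_j^{\xi\cdot\nabla\psi}. \tag{2.7}$$
Integration by parts also gives
$$\xi\cdot\nabla_xV_j^\psi=i|\xi|^2V_j^\psi-w^{-1}V_j^{\xi\cdot\nabla\psi}.$$
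Eliminating the last term, we obtain
$$\xi\cdot\nabla_xV_j^\psi=\tfrac i2(\lambda_j^2+|\xi|^2)V_j^\psi+\tfrac i2w^{-2}V_j^{\Delta\psi},$$
and therefore
$$\xi\cdot\nabla_x|V_j^\psi|^2=-w^{-2}\operatorname{Im}\big(\overline{V_j^\psi}\,V_j^{\Delta\psi}\big).$$
By (2.4) and Cauchy–Schwarz, this term contributes at most $Chw^{-2}=Cw$ to $\mathbb E|g_j|$. The derivative of $\chi$ gives the other term in (2.5).

By Plancherel's theorem, $(2\pi)^{-2}\int|V_j^\psi|^2d\xi=e_j$. If $|\xi|\notin[1/(4h),2/h]$, then $\big||\xi|^2-\lambda_j^2\big|\ge c(|\xi|+h^{-1})^2$. Iterating (2.7) gives
$$|V_j^\psi|\le C_M\big(w(|\xi|+h^{-1})\big)^{-M}$$
for such $\xi$ and every $M$. Since $w/h=h^{-2/3}$, this proves (2.6). ∎

### 2.4. Proof of Theorem 1

Let $r=r_h$ be the smaller of $h^{1/4}$ and $\inf\{r(\lambda):1/2<h\lambda\le1\}$. Then $r\to0$ and $(w/r)\log(1/h)\to0$. It suffices to prove
$$\mathbb E\operatorname{Disc}(\phi_j,r)\to0$$
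uniformly in the basis. Summing over dyadic intervals and using Weyl's law then gives (1.3). The finitely many low eigenfunctions are controlled by (2.1), and the density one subsequence follows from Markov's inequality and a diagonal argument.

Put $\bar f_j(\theta)=\int_Xf_j(x,\theta)\,dx$ and
$$\mathcal D_j(\theta)=\frac1r\sup_I\Big|\int_I\big(f_j(\cdot,\theta)-\bar f_j(\theta)\big)\Big| ,$$
where $I$ runs over all vertical segments in $X\setminus\mathcal C$ of length at most $r$. Steps 1 and 2 prove
$$\int_{S^1}\mathbb E\,\mathcal D_j(\theta)\,d\theta\to0\qquad(h\to0). \tag{2.8}$$

Fix $\ell\in(0,1)$, and put $\eta=\ell^4$ and $s=\eta r$. For small $h$ we have $s>3w$. We use the rectangles $\mathcal R(\theta,s)$, which do not depend on $j$.

**Step 1: an estimate in every direction.** For $R\in\mathcal R$, let
$$\mu_{j,R}=\sup_\sigma\Big|\frac1{b_R}\int_\sigma f_j-\bar f_j\Big|,$$
where $\sigma$ runs over the full vertical cross-sections of $R$. Differentiating with respect to the position of $\sigma$ gives
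$$\mu_{j,R}\le\frac1{|R|}\Big|\int_R(f_j-\bar f_j)\Big|+\frac1{b_R}\int_R|g_j| . \tag{2.9}$$
By (F4), a horizontal line across $R$ can meet $\{d\le3w\}$ only within distance $3w$ of its ends. Hence (2.5) implies
$$\mathbb E\,\mu_{j,R}\le C(1+wa_R). \tag{2.10}$$
This holds however thin $R$ may be.

By continuity, in the definition of $\mathcal D_j$ we may assume that $I$ misses $J$. Then $I$ consists of $n_R$ full cross-sections of each $R$, together with at most two partial ones. Since $f_j\ge0$, a partial cross-section of $R$ contributes at most $s(\mu_{j,R}+\bar f_j)$. Thus
$$\frac1r\Big|\int_I(f_j-\bar f_j)\Big|\le\sum_R\frac{n_Rb_R}{r}\,\mu_{j,R}+2\eta\Big(\bar f_j+\sum_R\mu_{j,R}\Big). \tag{2.11}$$

We have $n_Rb_R\le r$, and there are at most $C$ rectangles. Combining (2.10) and (2.11) with the trivial bound $\mathcal D_j\le Ch^{-2}$ gives
$$\mathbb E\,\mathcal D_j(\theta)\le C+C\min\big(h^{-2},\,w\,a(\theta,s)\big).$$
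Integrating the second tail estimate in (2.2), we find that every measurable $\Theta\subset S^1$ satisfies
$$\int_\Theta\mathbb E\,\mathcal D_j\,d\theta\le C|\Theta|+C\frac ws\log\frac1h . \tag{2.12}$$

**Step 2: a small estimate in most directions.** Outside a set $\Theta$ of measure at most $C\ell^2$, the conclusions of Lemma 6 hold and $\ell(\theta,1/r)\ge\ell$. Fix $\theta\notin\Theta$.

The horizontal midline of $R$ meets $I$ in at least $n_R$ points. Record each by its position $t$ along the midline and its position $y$ along $I$. Any two of these points determine a closed curve, made of one horizontal and one vertical segment, with nonzero displacement.

By (F3) on $X_{\theta,1/r}$, the points $(rt,y/r)$ are therefore $\ell/2$-separated. They lie in a rectangle with sides $ra_R$ and $1$. So $n_R\le C\ell^{-2}(1+ra_R)$, and
$$\frac{n_Rb_R}{r}\le C\ell^{-2}(\eta+|R|). \tag{2.13}$$

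Let $U$ be the time average in (2.3). Since $\|f_j\circ\Phi_t-f_j\|_{L^1}\le|t|\,\|g_j\|_{L^1}$,
$$\Big|\int_R(f_j-\bar f_j)\Big|\le\int_X\big|U-|R|\big|\,f_j+T\|g_j\|_{L^1}.$$
Both $T$ and $a_R$ are at most $K/s$. Hence (2.3), (2.9) and Lemma 7 give
$$\mathbb E\,|R|\mu_{j,R}\le C\eta+CKw/s .$$
Insert (2.13) into (2.11), take the supremum over $I$, and use this bound together with (2.10). We obtain
$$\mathbb E\,\mathcal D_j(\theta)\le C\ell^{-2}(\eta+Kw/s),\qquad\theta\notin\Theta .$$

For fixed $\ell$, the constant $K$ is fixed and $(w/s)\log(1/h)\to0$. Together with (2.12), this shows
$$\limsup_{h\to0}\int_{S^1}\mathbb E\,\mathcal D_j\,d\theta\le C\ell^2 .$$
Letting $\ell\to0$ proves (2.8).

**Step 3: passage to balls.** For $p\in\overline\Omega$, let $A_\rho=\pi^{-1}(B(p,\rho)\cap\overline\Omega)$. Then
$$|A_\rho|=\frac{|B(p,\rho)\cap\Omega|}{|\Omega|},\qquad \int_{A_\rho}|u_j|^2=\int_{B(p,\rho)\cap\Omega}|\phi_j|^2 .$$

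Fix a triangulation of $\Omega$. Up to a null set, it divides $A_\rho$ into at most $C$ convex planar sets of diameter at most $2\rho$. Slice these sets vertically, and cut each slice into segments of length at most $r$. For $\rho\ge r/2$ this gives
$$\Big|\int_{A_\rho}(f_j-\bar f_j)\Big|\le C\rho^2\,\mathcal D_j(\theta).$$
Put $\delta_j=\int\mathcal D_j\,d\theta$. Integrating in $\theta$ and using (2.6),
$$\Big|\int_{A_\rho}\chi e_j-|A_\rho|\int_X\chi e_j\Big|\le C\rho^2\delta_j+O(h^\infty). \tag{2.14}$$

Let $\nu_j=\int_{\{d\le4w\}}|u_j|^2$. By (2.1), $\mathbb E\nu_j\le Cw^2=o(r^2)$. The function $e_j$ averages $|u_j|^2$ over discs of radius $w$, and $\pi$ is 1-Lipschitz. So Fubini's theorem gives
$$\int_{A_{\rho-w}}\chi e_j\le\int_{A_\rho}|u_j|^2\le\int_{A_{\rho+w}}\chi e_j+\nu_j,\qquad 1-\nu_j\le\int_X\chi e_j\le1 .$$

For $r\le\rho\le\operatorname{diam}\Omega$, we have $|A_\rho|\ge c\rho^2$ and $|A_{\rho+w}\setminus A_{\rho-w}|\le C\rho w$, uniformly in $p$. Larger radii contribute nothing to the discrepancy. Hence (2.14) yields
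$$\operatorname{Disc}(\phi_j,r)\le C\Big(\delta_j+\frac{\nu_j}{r^2}+\frac wr\Big)+O(h^\infty).$$
By (2.8), $\mathbb E$ of the right side tends to zero. None of the estimates depends on the basis. ∎

### 2.5. Proofs of the corollaries

*Proof of Corollary 2.*Fix the boundary condition. For a triangle $\Omega$, let $Q(\Omega,\Lambda)$ be the supremum, over all eigenbases, of the average in (1.3).

We claim that $Q(\cdot,\Lambda)$ is upper semicontinuous at $\Omega$ whenever $\Lambda^2$ is not an eigenvalue of $\Omega$. Let $\Omega_n\to\Omega$, and transplant to $\Omega$ by affine maps. The quadratic forms converge, and so do the eigenvalues. By Rellich compactness, any choice of orthonormal eigenfunctions of frequency at most $\Lambda$ converges in $L^2$, along a subsequence, to such a choice for $\Omega$. The radii $r(\lambda_j)$ converge to positive limits, so the discrepancies converge. This proves the claim.

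By Theorem 1, for each $n$ the set of triangles with $Q(\Omega,\Lambda)<1/n$ for some $\Lambda>n$ contains a neighbourhood of every rational triangle. It therefore contains a dense open set. Intersect over $n$ and over the two boundary conditions. ∎

*Proof of Corollary 3.*

We use Sogge's localization argument [So]. Let $P=\sqrt{-\Delta}$. Blair, Ford and Marzuola [BFM] proved that on any polygon, with either boundary condition,
$$\|\mathbf 1_{[\mu,\mu+1]}(P)\|_{L^2\to L^6}\le C(1+\mu)^{1/6}.$$

Take $\phi=\phi_j$ and $\lambda=\lambda_j$ in the subsequence of Theorem 1, with $r=\lambda^{-1/3}(\log\lambda)^2$ for large $\lambda$. Choose a Schwartz function $\beta$ with $\beta(0)=1$ and $\operatorname{supp}\hat\beta\subset[-1,1]$. Put
$$F(\tau)=\beta(r(\tau-\lambda))+\beta(r(-\tau-\lambda)).$$
Then $F(\lambda)\to1$. Summing over unit intervals with Cauchy–Schwarz gives $\|F(P)\|_{L^2\to L^6}\le C\lambda^{1/6}r^{-1/2}$.

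By finite propagation speed, the kernel of $F(P)$ vanishes where $|x-x'|>r$. Hence, for $p\in\overline\Omega$,
$$\|\phi\|_{L^6(B(p,r)\cap\Omega)}\le C\lambda^{1/6}r^{-1/2}\|\phi\|_{L^2(B(p,2r)\cap\Omega)}\le C\lambda^{1/6}r^{1/2}.$$
Summing sixth powers over a cover by $Cr^{-2}$ balls gives $\|\phi\|_{L^6}\le C(\lambda r)^{1/6}$, as required. ∎
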